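\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ht}{\tilde{\mathcal H}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Heteroclinic double layers without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system $\Delta u=\nabla W(u)$, $u:\R^2\to\R^m$, with a double well potential. We prove that heteroclinic double layers exist, and converge at both ends to fixed minimal heteroclinic orbits, without any nondegeneracy assumption on these orbits, provided that $m=2$, or that $W$ is analytic, or that the orbits are at most countably many up to translations. The two limits have the same energy barycenter, which determines their relative shift. In the same cases, every bounded minimal solution in the plane is constant, one dimensional, or such a double layer. For every $m\geq3$ we construct a smooth potential for which the convergence fails.
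\end{abstract}

\maketitle

\section{Introduction and Statements}

When one of the two variables is regarded as a time, a solution $u(t,x)$ of an elliptic system in the plane becomes an orbit $t\mapsto U(t):=u(t,\cdot)$ in a space of functions. Smyrnelis \cite{smy} developed this idea into an existence theory for connecting orbits in Hilbert spaces, and derived from it the heteroclinic double layers of phase transition systems. These orbits approach the zero set of an effective potential. By translation invariance no point of this set is isolated, so the convergence of $U(t)$ as $t\to\pm\infty$ is a separate question. In the absence of symmetry, it has been established only under a nondegeneracy hypothesis. We examine here to what extent this hypothesis can be removed from \cite[Theorem 1.2]{smy}.

We study the system
\begin{equation}\label{system}
\Delta u=\nabla W(u),\qquad u:\R^2\to\R^m\ \ (m\geq 2),
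\end{equation}
under the following standing assumptions:
\begin{subequations}\label{w}
\begin{gather}
W\in C^{2,\alpha}_{\rm loc}(\R^m),\quad W\geq0,\quad \{W=0\}=\{a^-,a^+\},\quad a^-\neq a^+,\label{w1}\\
D^2W(v)\geq c_0\,\mathrm{Id}\ \text{ for } |v-a^\pm|\leq r,\quad\text{where } c_0,r>0,\label{w2}\\
\liminf_{|v|\to\infty}W(v)>0.\label{w3}
\end{gather}
\end{subequations}
The energies in two and in one variable are
\[
E_\Omega(u):=\int_\Omega\Big[\frac12|\nabla u|^2+W(u)\Big],\qquad J_I(v):=\int_I\Big[\frac12|v'|^2+W(v)\Big].
\]
A solution $u\in C^2(\R^2;\R^m)$ is called \emph{minimal} if
\begin{equation}\label{minimal}
E_{\supp\phi}(u)\leq E_{\supp\phi}(u+\phi),\quad\forall\phi\in C^1_0(\R^2;\R^m).
\end{equation}
Let $\Ht$ be the set of maps $v\in H^1_{\rm loc}(\R;\R^m)$ with $J_\R(v)<\infty$ and $v(\pm\infty)=a^\pm$. It is an affine space modelled on $H^1(\R;\R^m)$, and we give it the corresponding topology. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the norms of $L^2(\R;\R^m)$ and $H^1(\R;\R^m)$, and $v^T(x):=v(x-T)$. It is classical that $J_\R$ attains on $\Ht$ its minimum $\sigma>0$. The set $F$ of minimizers is the set of \emph{minimal heteroclinics}. Every $e\in F$ solves $e''=\nabla W(e)$, satisfies $\frac12|e'|^2=W(e)$, and tends exponentially to $a^\pm$.

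\subsection{Asymptotic behavior of layers}
As in \cite{smy}, we introduce the effective potential and the renormalized action
\[
\cW(v):=J_\R(v)-\sigma\quad (v\in\Ht),\qquad \cJ_I(V):=\int_I\Big[\frac12\|V'(t)\|^2+\cW(V(t))\Big]\dd t .
\]
We call \emph{layer} a bounded solution $u$ of \eqref{system} such that $U(t)=u(t,\cdot)\in\Ht$ for a.e.\ $t$, and $\cJ_\R(U)<\infty$. Here $U'(t)=u_t(t,\cdot)$. The \emph{barycenter} of $e\in F$ is
\[
b(e):=\frac1\sigma\int_\R x\,|e'(x)|^2\dd x .
\]
Since $b(e^T)=b(e)+T$, the set $F_0:=\{e\in F: b(e)=0\}$ contains exactly one translate of each minimal heteroclinic. Our first theorem says that a layer cannot drift in the $x$ direction. It requires no assumption on $F$, and no minimality.

\begin{theorem}\label{th1}
Assume \eqref{w}, and let $u$ be a layer. After a translation in $x$, the following hold.
\begin{itemize}
\item[(i)] There are $k,K>0$ such that $|u(t,x)-a^\pm|+|\nabla u(t,x)|\leq K\ex^{-k|x|}$ for all $t\in\R$ and $\pm x\geq0$.
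\item[(ii)] For every $t\in\R$ we have $\frac12\|U'(t)\|^2=\cW(U(t))$, $\int_\R u_t\cdot u_x\,\dd x=0$, and
\begin{equation}\label{moment}
\int_\R x\Big[\frac12|u_x|^2+W(u)-\frac12|u_t|^2\Big]\dd x=0.
\end{equation}
\item[(iii)] The orbit $U\in C^1(\R;\Ht)$ is relatively compact. The sets $\omega^\pm$ of its limit points as $t\to\pm\infty$ are nonempty, compact and connected subsets of $F_0$.
\end{itemize}
\end{theorem}

The first two identities in (ii) are the usual Hamiltonian identities (cf.\ \cite{gui1}, \cite{fusco}). The third one comes from the invariance of \eqref{system} under rotations of the plane. Moment identities of this kind were used by Gui \cite{gui2} for the scalar equation, and by Geng \cite{geng} to relate the shifts of the three legs of a triple junction. Our observation is that \eqref{moment} controls the position of the interface \emph{before} any convergence is known.

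\subsection{First application: heteroclinic double layers}
Suppose that
\begin{equation}\label{parti}
F=F^-\cup F^+,\quad F^\pm\neq\varnothing,\quad d_{\min}:=\inf\{\|e^--e^+\|:e^\pm\in F^\pm\}>0 .
\end{equation}
This is equivalent to saying that $F_0$ is disconnected (cf.\ Lemma \ref{lemF}). A heteroclinic double layer is a solution which tends to $a^\pm$ as $x\to\pm\infty$, and to some $e^\pm\in F^\pm$ as $t\to\pm\infty$. The first ones were found by Alama, Bronsard and Gui \cite{abg} for symmetric potentials, where the symmetry fixes the position of the interface (cf.\ also \cite{alessio}). Schatzman \cite{scha} dispensed with the symmetry, for $m=2$ and two isolated minimal heteroclinics. She assumed instead that, at both of them, the operator
\[
L_e:=-\frac{\dd^2}{\dd x^2}+D^2W(e)\quad\text{on } L^2(\R;\R^m)
\]
has a one dimensional kernel. This spectral condition is kept in the later proofs \cite{fusco}, \cite{ms}, and in the recent construction of periodic solutions \cite{blo}. In \cite[Theorem 1.2]{smy}, an orbit approaching the sets $F^\pm$ is obtained under \eqref{parti} and a growth condition. Its convergence, and the uniformity in $t$ of the limits $a^\pm$, are proved there assuming in addition that
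\begin{equation}\label{nondeg}
\cW(v)\geq c\,\dist_{L^2}(v,F)^2\ \text{ for some $c>0$, whenever $\dist_{L^2}(v,F)$ is small.}
\end{equation}

For the existence part we shall use one of the two conditions
\begin{subequations}\label{growth}
\begin{gather}
W(sv)\geq W(v)\ \text{ for $s\geq1$ and $|v|=\rho$, where $\rho>|a^\pm|$},\label{g1}\\
\nabla W(v)\cdot v\geq-C(1+|v|^q)\ \text{ for all $v$, where $C,q>0$}.\label{g2}
\end{gather}
\end{subequations}
The first one is taken from \cite{smy}. The second one covers the polynomial bound on $|\nabla W|$ of \cite{smy} and the semiconvexity assumed in \cite{ms}, and it allows $W$ to grow arbitrarily fast. Our main result is the following.

\begin{theorem}\label{th2}
Assume \eqref{w}, \eqref{parti}, and one of \eqref{g1}, \eqref{g2}. Then there exists a minimal layer $u$ which satisfies {\rm(i)--(iii)} of Theorem \ref{th1}, with $\omega^\pm\subset F^\pm$. Assume in addition that any one of the following holds:
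\begin{itemize}
\item[(a)] $m=2$, or more generally $\dim\ker L_e\leq2$ for every $e\in F$;
\item[(b)] $W$ is real analytic;
\item[(c)] $F_0$ is totally disconnected (for instance, finite or countable);
\item[(d)] $\cW$ satisfies \eqref{nondeg}.
\end{itemize}
Then there exist $e^\pm\in F^\pm$ such that
\begin{equation}\label{conv}
\lim_{t\to\pm\infty}\|U(t)-e^\pm\|_1=0,\qquad b(e^-)=b(e^+).
\end{equation}
In case {\rm(d)} the convergence is exponential.
\end{theorem}

Case (d) is the one treated in \cite{smy}, and the other three are new. For $m=2$, nothing is required of the minimal heteroclinics beyond \eqref{parti}: they may be degenerate, and need not be isolated. For any $m$, suppose that $F$ consists of the translates of two orbits $e_1,e_2$. Then (c) applies, and we get a solution converging to $e_1^{T^-}$ and $e_2^{T^+}$ with no spectral condition. The shifts, which are unknowns of the problem in \cite{scha} and \cite{fusco}, satisfy
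\[
T^+-T^-=b(e_1)-b(e_2).
\]
The proofs in cases (b) and (a) adapt to minimal orbits two ideas from the theory of gradient flows. These are the inequality of \L ojasiewicz \cite{loj} and Simon \cite{simon}, and the argument of Hale and Raugel \cite{hr} for one dimensional kernels.

\subsection{Second application: classification of minimal solutions}
Fusco \cite[Theorem 1]{fusco} proved that a bounded minimal solution is one dimensional or a double layer, under two assumptions. The minimal heteroclinics must be finitely many and nondegenerate, and the solution must stay away from $a^+$ in a half-plane and from $a^-$ in an opposite half-plane. He left the removal of the second assumption as an open problem. For planar potentials with three wells and unique connections, Sandier and Sternberg \cite[Theorem 1.3]{ss} showed that minimal solutions with a two-phase blow-down are one dimensional. Like them, we match upper and lower bounds for the energy. This allows us to remove both of Fusco's assumptions.

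\begin{theorem}\label{th3}
Assume \eqref{w}, and let $u$ be a nonconstant bounded minimal solution of \eqref{system}. Then, after a rotation and a translation of the plane, $u$ is a layer satisfying {\rm(i)--(iii)} of Theorem \ref{th1}. If moreover one of {\rm(a)--(d)} holds, then either $u(t,x)=e(x)$ with $e\in F_0$, or \eqref{conv} holds with $e^-$ and $e^+$ in different connected components of $F_0$.
\end{theorem}

Thus, under \eqref{growth} and one of (a)--(d), condition \eqref{parti} is necessary and sufficient for the existence of a bounded minimal solution which is not one dimensional.

\subsection{A counterexample}
It is natural to ask whether \eqref{conv} holds with none of (a)--(d). By (a) it does when $m=2$. In every other dimension the answer is negative.

\begin{theorem}\label{th4}
For every $m\geq3$ there is a potential $W\in C^\infty(\R^m)$ satisfying \eqref{w}, \eqref{parti} and \eqref{g2}, with the following properties. The set $F_0$ is the disjoint union of a point and a closed disc. Every bounded minimal solution which is not one dimensional is, after an isometry of the plane, a layer for which $\omega^-$ is this point and $\omega^+$ is the whole boundary circle of the disc.
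\end{theorem}

In this example $\dim\ker L_e\leq3$ for all $e\in F$. Hence the bound in (a) is optimal, and analyticity cannot be replaced by smoothness in (b). We do not know whether this potential admits double layers which are not minimal. We also do not treat degenerate wells: \eqref{w2} is assumed throughout.

\section{Properties of $\cW$ and $F$}

The letters $C,c$ denote positive constants which may change from line to line. By \eqref{w}, $W(v)$ is comparable to $\dist(v,\{a^-,a^+\})^2$ on bounded subsets of $\R^m$, and a map with $J_\R(v)<\infty$ tends to a well at each end of $\R$. The function $\cW$ is of class $C^2$ on $\Ht$, with $D^2\cW(v)(h,h)=\int_\R[|h'|^2+D^2W(v)(h,h)]$. Since $\cW\geq0$, we have
\begin{equation}\label{quad}
\cW(v+h)\leq\cW(v+h)+\cW(v-h)\leq2\cW(v)+C\|h\|_1^2,
\end{equation}
as long as $v$ and $h$ stay bounded in $L^\infty$. We shall use the following compactness property \cite[Lemma 3.1 (ii)]{smy}:
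\begin{equation}\label{compact}
\begin{gathered}
\text{if $\cW(v_j)\to0$, then suitable translates of a subsequence}\\
\text{converge in $\Ht$ to an element of $F$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lemF}
\begin{itemize}
\item[(i)] $F_0$ is compact, and there are $k,K>0$ such that $|e(x)-a^\pm|+|e'(x)|\leq K\ex^{-k|x|}$ for all $e\in F_0$ and $\pm x\geq0$.
\item[(ii)] $\|e-\tilde e^T\|\to\infty$ as $|T|\to\infty$, uniformly for $e,\tilde e\in F_0$. Subsets of $F$ which are bounded for the $L^2$ distance are relatively compact in $\Ht$.
\item[(iii)] A partition \eqref{parti} exists if and only if $F_0$ is disconnected. The sets $F^\pm$ are then closed and invariant under translations.
\end{itemize}
\end{lemma}

\begin{proof}
On a compact subset of $F$ there is $L$ such that $|e(x)-a^\pm|\leq r$ for $\pm x\geq L$. There we have $(|e-a^\pm|^2)''\geq2c_0|e-a^\pm|^2$, so $e-a^\pm$ and $|e'|=\sqrt{2W(e)}$ decay at a uniform exponential rate. Hence $b$ is continuous on $F$, and (i) follows from \eqref{compact}. Statement (ii) follows from (i), because $a^-\neq a^+$.

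If \eqref{parti} holds, the sets $F^\pm$ are open and closed in $F$. They are therefore invariant under translations, and they disconnect $F_0$. Conversely, suppose that $F_0$ is the union of two disjoint nonempty compact sets. By (ii), the $L^2$ distance between the corresponding sets of translates is attained, so it is positive.
\end{proof}

For $v,w\in\Ht$ we define
\[
\delta(v,w):=\inf\big\{\cJ_{[0,T]}(V):\ T>0,\ V:[0,T]\to\Ht\text{ Lipschitz},\ V(0)=v,\ V(T)=w\big\}.
\]
This function is symmetric, satisfies the triangle inequality, and $\delta(v^T,w^T)=\delta(v,w)$. Suppose that $v$ and $w$ are joined by a path of length $\ell$ in $\Ht$, on which $\cW\leq M$. Running along it at constant speed $s$ costs at most $\ell s/2+\ell M/s$, whence
\begin{equation}\label{path}
\delta(v,w)\leq\ell\sqrt{2M}.
\end{equation}
In particular $\delta$ is continuous, and it vanishes between points joined by a rectifiable path in $F$, such as $e$ and $e^T$. Under the conditions of \eqref{quad} we also get
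\begin{equation}\label{segment}
\delta(v,v+h)\leq C\big(\cW(v)+\|h\|_1^2\big).
\end{equation}

The next lemma is a Lyapunov--Schmidt reduction.

\begin{lemma}\label{lemLS}
Let $e\in F$ and $N:=\ker L_e$, and let $P(v)$ be the $L^2$ orthogonal projection of $v-e$ on $N$. Then $e'\in N$ and $\dim N\leq m$. There is a $C^1$ map $G$ from a neighbourhood of $0$ in $N$ into $\Ht$, with $G(0)=e$ and $P(G(\xi))=\xi$, such that, setting $f:=\cW\circ G$,
\begin{equation}\label{LS}
\cW(v)\geq f(P(v))+c\,\|v-G(P(v))\|_1^2\quad\text{for $v$ near $e$.}
\end{equation}
The function $f$ is $C^2$ with $D^2f(0)=0$, and it is analytic if $W$ is analytic.
\end{lemma}

\begin{proof}
Differentiating the equation of $e$ gives $e'\in N$. For $\varphi_1,\varphi_2\in N$, the Wronskian $\varphi_1'\cdot\varphi_2-\varphi_1\cdot\varphi_2'$ is constant and vanishes at infinity. Thus the Cauchy data of the elements of $N$ form an isotropic subspace of the symplectic space $\R^{2m}$, and $\dim N\leq m$.

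We have $L_e\geq0$, and by \eqref{w2} the essential spectrum of $L_e$ lies in $[c_0,\infty)$. Hence $D^2\cW(e)$ is coercive for $\|\cdot\|_1$ on $Y:=H^1\cap N^\perp$. For small $\xi\in N$, the function $Y\ni\eta\mapsto\cW(e+\xi+\eta)$ is therefore uniformly convex on a fixed ball around $0$. By the implicit function theorem it has a critical point $\eta(\xi)$ of class $C^1$, with $\eta(0)=0$. Then $G(\xi):=e+\xi+\eta(\xi)$ satisfies \eqref{LS}. Since $Df(\xi)=D\cW(G(\xi))|_N$, we get $f\in C^2$ and $D^2f(0)=0$.

If $W$ is analytic, it extends holomorphically to a neighbourhood of the compact set $\overline{e(\R)}$ in $\mathbb C^m$. The formula
\[
\cW(e+h)=\int_\R\Big[\frac12h'\cdot h'+W(e+h)-W(e)-\nabla W(e)\cdot h\Big]
\]
then defines a holomorphic function on a ball of $H^1(\R;\mathbb C^m)$. So $G$ and $f$ are analytic.
\end{proof}

By \eqref{LS}, every $v\in F$ near $e$ equals $G(P(v))$. By \eqref{LS} and \eqref{segment},
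\begin{equation}\label{LS2}
\delta\big(v,G(P(v))\big)\leq C\,\cW(v)\quad\text{for $v$ near $e$.}
\end{equation}
We say that $e\in F$ is \emph{regular}, with exponent $\theta\in(0,\frac12]$, if
\begin{equation}\label{regular}
\delta(v,e)\leq C\,\cW(v)^{\frac12+\theta}\quad\text{for all $v$ in a neighbourhood of $e$ in $\Ht$.}
\end{equation}
If $f$ vanishes near $0$, then $\delta(G(\xi),e)=0$ for small $\xi$, and \eqref{LS2} shows that $e$ is regular with $\theta=\frac12$.

\begin{lemma}\label{lemreg}
\begin{itemize}
\item[(i)] Under {\rm(b)} or {\rm(d)}, every $e\in F$ is regular. Under {\rm(d)} one may take $\theta=\frac12$.
\item[(ii)] Under {\rm(a)}, every compact connected subset of $F_0$ with more than one point contains a regular point.
\item[(iii)] Under any of {\rm(a)--(d)}, $\delta(e,\tilde e)=0$ whenever $e$ and $\tilde e$ lie in the same connected component of $F_0$.
\end{itemize}
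\end{lemma}

\begin{proof}
(i) Let $Z:=\{f=0\}$, and assume (b). The inequality of \L ojasiewicz \cite{loj} gives $|\nabla f|\geq cf^{1-\theta}$ near $0$, for some $\theta\in(0,\frac12]$. Consequently the trajectory of $-\nabla f$ issued from a small $\xi$ has length at most $Cf(\xi)^\theta$, and it ends at a small $\xi_\infty\in Z$. Since $f$ decreases along it, \eqref{path} yields
\[
\delta(G(\xi),G(\xi_\infty))\leq Cf(\xi)^{\frac12+\theta}.
\]
A compact semianalytic set has finitely many components, and two points of the same component are joined within it by a rectifiable curve \cite[Corollary 2.7 and Theorem 6.10]{bm}. Applying this to the intersection of $Z$ with a small closed ball, we get $\delta(G(\xi_\infty),e)=0$ for small $\xi$. Now \eqref{regular} follows from \eqref{LS} and \eqref{LS2}.

Assume (d). Since $f$ and $Df$ vanish on $Z$ and $D^2f(0)=0$, we have $f(\xi)=o(\dist(\xi,Z)^2)$ as $\xi\to0$. By Lemma \ref{lemF} (ii), the points of $F$ which are close to $e$ in $L^2$ are close to $e$ in $\Ht$, hence they belong to $G(Z)$. Therefore \eqref{nondeg} gives $f(\xi)\geq c\dist(\xi,Z)^2$ for small $\xi$. These two estimates force $f$ to vanish near $0$.

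(ii) We first construct charts for $F_0$. Fix $e\in F_0$. By the implicit function theorem there is a continuous function $T(v)$, defined near $e$, such that $T(e)=0$ and $v^{T(v)}-e$ is orthogonal to $e'$ in $L^2$. For $v\in F_0$ near $e$, set $\pi(v):=P(v^{T(v)})$. Then $\pi$ takes its values in $N\cap(e')^\perp$, which has dimension at most one. Since $v^{T(v)}=G(\pi(v))$, and distinct elements of $F_0$ are not translates of each other, $\pi$ is injective. So $\pi$ embeds a compact neighbourhood of $e$ in $F_0$ into a line. Moreover, by \eqref{segment},
\begin{equation}\label{chart}
\delta(v,\tilde v)=\delta\big(G(\pi(v)),G(\pi(\tilde v))\big)\leq C|\pi(v)-\pi(\tilde v)|^2 .
\end{equation}

A compact connected metric space with more than one point has compact connected subsets with more than one point and arbitrarily small diameter \cite[Corollary 5.5]{nadler}. In view of the charts, the given set thus contains an arc $\gamma:[-1,1]\to F_0$. We apply Lemma \ref{lemLS} at $e=\gamma(0)$. The map $(s,T)\mapsto P(\gamma(s)^T)$ is continuous and injective near the origin of $\R^2$. It takes its values in $\{f=0\}\subset N$, and $\dim N\leq2$. By invariance of domain its image is a neighbourhood of $0$ in $N$. Hence $f$ vanishes near $0$, and $e$ is regular.

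(iii) There is nothing to prove under (c). Under (b) or (d), \eqref{regular} shows that the classes of the equivalence relation $\delta=0$ are open in $F_0$, and the claim follows. Under (a), we cover $F_0$ by finitely many charts. By \eqref{chart}, for every small $\epsilon>0$ we can cover $F_0$ by at most $C/\epsilon$ open sets of $\delta$-diameter at most $C\epsilon^2$. Two points of the same component are linked by a chain of distinct sets of this cover, in which consecutive sets intersect. Thus $\delta(e,\tilde e)\leq C\epsilon$ for every small $\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

\emph{Step 1: the orbit approaches $F$.} By elliptic regularity, $u$ is $C^3$ and $\nabla u$ is bounded. The map $u_t$ solves $\Delta u_t=D^2W(u)u_t$. Summing the interior $H^2$ estimates along the $x$ axis, we bound $u_t$ in $H^2((t-1,t+1)\times\R)$ by its norm in $L^2((t-2,t+2)\times\R)$. Taking traces, we find that $U\in C^1(\R;\Ht)$ and
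\begin{equation}\label{trace}
\|U'(t)\|_1^2\leq C\,\cJ_{[t-2,t+2]}(U),
\end{equation}
where $C$ depends only on $\sup|D^2W(u)|$. In particular $\|U'(t)\|_1\to0$ as $|t|\to\infty$. Every interval $[t,t+1]$ contains a point $s$ with $\cW(U(s))\leq\cJ_{[t,t+1]}(U)$. By \eqref{compact}, we can therefore choose $e_t\in F_0$ and $\tau(t)\in\R$, with $\tau$ locally bounded, such that
\begin{equation}\label{close}
\|U(t)-e_t^{\tau(t)}\|_1\ \text{ is bounded, and tends to $0$ as $|t|\to\infty$.}
\end{equation}
For instance, we take $e_t$ constant and $\tau=0$ on a large interval, and almost nearest points outside it. It follows that $\cW(U(t))\to0$ as $|t|\to\infty$.

\emph{Step 2: decay away from the interface.} If $|t-s|\leq1$, then $\|e_t^{\tau(t)}-e_s^{\tau(s)}\|\leq C$, so $|\tau(t)-\tau(s)|\leq C$ by Lemma \ref{lemF} (ii). Hence
\[
|\tau(t)-\tau(s)|\leq C(1+|t-s|),\quad\forall t,s\in\R.
\]
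There is also $L>0$ such that $|u(t,x)-a^\pm|\leq r$ whenever $\pm(x-\tau(t))\geq L$. For large $|t|$ this follows from \eqref{close} and Lemma \ref{lemF} (i), and for bounded $t$ from the continuity of $U$.

Thus there is $\lambda>0$ such that, when $d:=x-\tau(t)$ is large, $|u-a^+|\leq r$ on the square with center $(t,x)$ and side $2\lambda d$. On this square $\Delta|u-a^+|^2\geq\mu^2|u-a^+|^2$, with $\mu^2=2c_0$. Comparison with the function
\[
(t',x')\mapsto r^2\,\frac{\cosh\mu(t'-t)+\cosh\mu(x'-x)}{\cosh\mu\lambda d}
\]
gives $|u(t,x)-a^+|^2\leq4r^2\ex^{-\mu\lambda d}$. We argue in the same way near $a^-$. Using interior gradient estimates, we conclude that
\begin{equation}\label{decay}
|u(t,x)-a^\pm|+|\nabla u(t,x)|\leq K\ex^{-k|x-\tau(t)|}\quad\text{for }\pm(x-\tau(t))\geq0.
\end{equation}

\emph{Step 3: conservation laws.} Set
\[
h:=\frac12|u_x|^2+W(u)-\frac12|u_t|^2,\qquad p:=u_t\cdot u_x .
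\]
From \eqref{system} we compute
\[
h_t=p_x,\qquad p_t=(2W(u)-h)_x,\qquad (xh)_t=(xp)_x-p .
\]
By \eqref{decay}, these identities may be integrated over strips $(t_1,t_2)\times\R$. The first two show that
\[
\int_\R h\,\dd x=\sigma+\cW(U(t))-\frac12\|U'(t)\|^2\quad\text{and}\quad\int_\R p\,\dd x
\]
do not depend on $t$. Letting $t\to\infty$, we see that they are equal to $\sigma$ and $0$. The third identity then shows that $\int_\R xh\,\dd x$ is constant. Since $\int_\R h\,\dd x=\sigma\neq0$, a translation in $x$ makes this constant zero. This proves (ii).

\emph{Step 4: absence of drift.} By Step 3,
\[
\sigma\tau(t)=-\int_\R y\,h(t,y+\tau(t))\,\dd y .
\]
The right hand side is bounded by \eqref{decay}. So $\tau$ is bounded, and (i) follows. As $|t|\to\infty$, the difference $h(t,\cdot+\tau(t))-|e_t'|^2$ tends to $0$ in $L^1(\R)$, by Step 1. It is also uniformly bounded by $C\ex^{-c|y|}$. Since $\int_\R y|e_t'|^2\dd y=0$, we deduce that $\tau(t)\to0$. Thus the distance in $\Ht$ from $U(t)$ to the compact set $F_0$ tends to $0$. As $U$ is continuous, this implies (iii). \qed

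\section{Proof of Theorem \ref{th2}}

\begin{proof}[Existence of a minimal layer]
We extend $\cW$ by $+\infty$ to $\mathcal H:=\Ht+L^2(\R;\R^m)$. Let $\mathcal A$ be the class of maps $V\in H^1_{\rm loc}(\R;\mathcal H)$ such that $\dist_{L^2}(V(t),F^\pm)\leq d_{\min}/4$ when $\pm t$ is large. We use the following part of \cite[Theorem 1.2 and Lemma 4.2]{smy}.

\smallskip
\noindent\emph{Assume \eqref{w}, \eqref{parti}, and either \eqref{g1} or a polynomial bound on $|\nabla W|$. Then $\cJ_\R$ attains its finite infimum over $\mathcal A$ at a map $U$ which defines a minimal solution $u\in C^2(\R^2;\R^m)$, and $\dist_{L^2}(U(t),F^\pm)\to0$ as $t\to\pm\infty$. Under \eqref{g1}, $u$ may be chosen bounded.}
\smallskip

Under \eqref{g1} this is already a minimal layer. Assume \eqref{g2}. Let $\lambda$ be a smooth function on $[0,\infty)$ with $0\leq\lambda'\leq1$, equal to $s$ for $s\leq1$, and constant for $s\geq2$. Set
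\[
W_n(v):=W\Big(n\,\lambda\Big(\frac{|v|}n\Big)\frac v{|v|}\Big).
\]
Then $W_n(v)=W(v)$ for $|v|\leq n$. For large $n$, the potential $W_n$ satisfies \eqref{w} and has a bounded gradient. Since $0\leq s\lambda'(s)/\lambda(s)\leq2$, it satisfies \eqref{g2} with constants independent of $n$. Moreover $W_n\geq w_0>0$ outside a fixed ball, where $\frac12|v'|^2+W_n(v)\geq\sqrt{2w_0}\,|v'|$. Hence a bound on the $W_n$-action of $v\in\Ht$ implies a bound on $\|v\|_{L^\infty}$, independent of $n$. In particular $\sigma$, $F$ and $\mathcal A$ are the same for $W_n$ as for $W$, when $n$ is large.

Let $u_n$ be the solution given by the quoted theorem for $W_n$. Its action is bounded independently of $n$, by comparison with a segment joining $F^-$ to $F^+$. Let $Q$ be any square of side $4$, with sides parallel to the axes. Then $\int_Q|\nabla u_n|^2\leq C$. Also, the effective potential of $u_n(t,\cdot)$ is bounded for at least half of the times concerned, so $|u_n|\leq C$ on at least half of $Q$. By the inequalities of Poincar\'e and Sobolev, $u_n$ is bounded in $L^s(Q)$ for every $s<\infty$, uniformly in $n$ and $Q$. Since
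\[
\Delta|u_n|^2\geq2\nabla W_n(u_n)\cdot u_n\geq-C(1+|u_n|^q),
\]
the local maximum principle \cite[Theorem 8.17]{gt} gives $|u_n|\leq M$ on $\R^2$, with $M$ independent of $n$.

For large $n$ and $n'$, each of $u_n,u_{n'}$ is a competitor in the problem solved by the other, and all the actions involved are computed with $W$. So these actions coincide. Fixing a large $n$, we obtain a solution $u:=u_n$ of \eqref{system} which minimizes the $W_{n'}$-action in $\mathcal A$ for all large $n'$. Given $\phi\in C^1_0(\R^2;\R^m)$, we take $n'>M+\sup|\phi|$ and get \eqref{minimal}. Thus $u$ is a minimal layer.

In both cases Theorem \ref{th1} applies, and $\omega^\pm\subset F^\pm$ by Lemma \ref{lemF} (iii).
\end{proof}

In the rest of this section, $u$ is an \emph{arbitrary} minimal layer, translated as in Theorem \ref{th1}. We set $\cR(t):=\cJ_{[t,\infty)}(U)$, so that
\begin{equation}\label{Rprime}
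\cR'(t)=-2\cW(U(t))=-\|U'(t)\|^2 .
\end{equation}

\begin{lemma}\label{lemcomp}
For all $e^\pm\in\omega^\pm$ and $t\in\R$, we have $\cR(t)\leq\delta(U(t),e^+)$ and $\cJ_\R(U)\leq\delta(e^-,e^+)$.
\end{lemma}

\begin{proof}
Let $t_j\to\infty$ with $U(t_j)\to e^+$, and let $V:[t,t+T]\to\Ht$ be a Lipschitz path from $U(t)$ to $e^+$. We extend $V$ by the constant $e^+$ up to the time $t_j-1$, and then affinely up to $V(t_j)=U(t_j)$. The added action tends to $0$ as $j\to\infty$.

The difference $V-U$ is a bounded element of $H^1_0((t,t_j)\times\R)$. It is therefore the limit in $H^1$ of uniformly bounded test functions, and the energy on the strip passes to the limit. This energy equals $\cJ_{[t,t_j]}+\sigma(t_j-t)$, so \eqref{minimal} gives $\cJ_{[t,t_j]}(U)\leq\cJ_{[t,t_j]}(V)$. Letting $j\to\infty$ and minimizing over $V$, we get the first inequality. The second one follows from the continuity of $\delta$.
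\end{proof}

\begin{lemma}\label{lemconv}
If $\omega^+$ contains a regular point $e$, then $U(t)\to e$ in $\Ht$ as $t\to\infty$. If $\theta=\frac12$, the convergence is exponential.
\end{lemma}

\begin{proof}
We may assume that $\cR>0$ everywhere, since otherwise $U$ is eventually constant. The $L^2$ and $H^1$ topologies agree on the compact closure of the orbit. So there is $\rho>0$ such that \eqref{regular} applies to $U(t)$ whenever $\|U(t)-e\|\leq\rho$. At such times, Lemma \ref{lemcomp} and \eqref{Rprime} give $\cR\leq C\|U'\|^{1+2\theta}$. With $\gamma:=\frac{2\theta}{1+2\theta}$, this implies
\[
-(\cR^\gamma)'=\gamma\,\cR^{-\frac1{1+2\theta}}\|U'\|^2\geq c\,\|U'\| .
\]
Choose $t_1$ such that $\|U(t_1)-e\|+c^{-1}\cR(t_1)^\gamma<\rho$. By integration, $\|U(t)-e\|$ cannot reach $\rho$ after $t_1$, and $\int_{t_1}^\infty\|U'\|<\infty$. Hence $U(t)$ has a limit in $L^2$. This limit is $e$, and the convergence holds in $\Ht$.

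If $\theta=\frac12$, then $\cR\leq-C\cR'$ for $t\geq t_1$. So $\cR$ decays exponentially, and so does $\|U'\|_1$ by \eqref{trace}.
\end{proof}

\begin{proof}[Proof of \eqref{conv}]
Under (c), the connected set $\omega^+$ is a point. Under (b) or (d) the same is true by Lemmas \ref{lemreg} (i) and \ref{lemconv}, which also give the exponential rate in case (d). Under (a), if $\omega^+$ had more than one point, it would contain a regular point by Lemma \ref{lemreg} (ii), and Lemma \ref{lemconv} would give a contradiction. Changing $t$ into $-t$, we get the same conclusion for $\omega^-$. Both limits belong to $F_0$, so their barycenters are equal.
\end{proof}

\section{Proof of Theorem \ref{th3}}

Let $u$ be a nonconstant bounded minimal solution. Its gradient is bounded. We denote by $y$ the points of the plane, by $B_R$ the discs centered at the origin, and by $\partial_\tau$ the tangential derivative on $\partial B_R$. We set $E(R):=E_{B_R}(u)$, so that $E'(R)$ is the integral of the energy density over $\partial B_R$.

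Let $R\geq2$, and let $v$ be a Lipschitz map on $\overline{B_R}$. We compare $u$ with the map
\[
y\mapsto v(y)+(|y|-R+1)^+(u-v)(Ry/|y|).
\]
Since $W(v+h)\leq C(W(v)+|h|^2)$ for bounded $v,h$, we obtain
\begin{equation}\label{glue}
E(R)\leq E_{B_R}(v)+C\,E_{B_R\setminus B_{R-1}}(v)+C\int_{\partial B_R}\big(|u-v|^2+|\partial_\tau(u-v)|^2\big),
\end{equation}
where $C$ depends on $v$ only through $\sup|v|$. The choice $v=a^-$ gives $E(R)\leq CR$. Hence $\liminf_{R\to\infty}E'(R)<\infty$.

\emph{Step 1: traces on circles.} A curve joining the closed balls of radius $\eta$ around $a^-$ and $a^+$ has action at least $\sigma-C\eta^2$. We fix $\eta$ so small that these balls are disjoint and this action exceeds $\frac78\sigma$.

Let $\Lambda>0$, and let $R$ be such that $E'(R)\leq\Lambda$. If $R$ is large, $u(\partial B_R)$ meets one of the two balls. Going counterclockwise along $\partial B_R$, let $\bar u(y)\in\{a^-,a^+\}$ be the center of the last ball visited by $u$ up to the point $y$. Set $\Gamma^\pm:=\{\bar u=a^\pm\}$. Each jump of $\bar u$ is the endpoint of an arc along which $u$ passes from one ball to the other, and these arcs do not overlap. So the number of jumps is even, and
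\begin{equation}\label{jumps}
\text{if $\bar u$ has $N\geq1$ jumps, then }E'(R)>\tfrac78\sigma N.
\end{equation}
Considering separately the points where $u$ is inside or outside the two balls, we see that $|u-\bar u|^2\leq CW(u)$ on $\partial B_R$. Therefore
\begin{equation}\label{ubar}
\int_{\partial B_R}\big(|u-\bar u|^2+|\partial_\tau u|^2\big)\leq CE'(R).
\end{equation}

If $R$ is large and $E'(R)\leq\frac78\sigma$, then $\bar u$ is constant, and \eqref{glue} with $v=\bar u$ gives $E(R)\leq CE'(R)$. Since $E$ is nondecreasing and not identically zero, $E'(R)$ is bounded away from $0$ for large $R$. Thus
\begin{equation}\label{lower}
E(R)\geq cR\quad\text{for large $R$.}
\end{equation}

\emph{Step 2: circles with exactly two jumps.} We claim that for every $\epsilon>0$, and all large $R$ with $E'(R)\leq\Lambda$,
\begin{equation}\label{arcs}
E(R)\leq(\sigma+\epsilon)\min(|\Gamma^-|,|\Gamma^+|)+C_{\epsilon,\Lambda}.
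\end{equation}
Suppose for instance that $|\Gamma^+|\leq|\Gamma^-|$. Choose a Lipschitz curve $\gamma$ with $J_\R(\gamma)\leq\sigma+\epsilon$, equal to $a^-$ on some half-line $(-\infty,-L]$, and to $a^+$ on $[-1,\infty)$. On $\partial B_R$ let $\kappa:=\min(1,\dist(\cdot,\Gamma^-))$, the distance being measured along the circle. We set
\[
v(y):=a^-+\kappa(Ry/|y|)\big(\gamma(|y|-R)-a^-\big).
\]
The sectors where $\kappa=0$ carry no energy. Those where $\kappa=1$ contribute at most $(\sigma+\epsilon)|\Gamma^+|$ to $E_{B_R}(v)$, and nothing to $E_{B_R\setminus B_{R-1}}(v)$. On the boundary arcs of both kinds of sectors we have $v=\bar u$. The set $\{0<\kappa<1\}$ consists of a bounded number of arcs of bounded length, and its contribution to each term of \eqref{glue} is bounded. Together with \eqref{ubar}, this proves \eqref{arcs}.

Since $\min(|\Gamma^-|,|\Gamma^+|)\leq\pi R$, we deduce that
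\[
\liminf_{R\to\infty}E'(R)\leq\liminf_{R\to\infty}\frac{E(R)}R\leq\pi\sigma<\frac72\sigma .
\]
So there are radii $R_j\to\infty$ with $E'(R_j)\leq\frac72\sigma$. By \eqref{jumps}, $\bar u$ has fewer than four jumps on $\partial B_{R_j}$. By \eqref{lower} and \eqref{arcs}, $|\Gamma^\pm|\geq cR_j$. Hence there are exactly two jumps, at points $p_j$ and $q_j$, and
\[
\ell_j:=|p_j-q_j|\geq cR_j .
\]

\emph{Step 3: a sharp upper bound.} Let $\nu_j$ be the unit normal to the chord $[p_j,q_j]$ which points towards $\Gamma^+$. Fix $e\in F$, and set $s(y):=\nu_j\cdot(y-p_j)$ and $v(y):=e(s(y))$. For $y\in\partial B_{R_j}$ we have
\[
|s(y)|=\frac{|y-p_j|\,|y-q_j|}{2R_j}\geq c\dist(y,\{p_j,q_j\}).
\]
By the exponential decay of $e$ and by \eqref{ubar}, the last two terms of \eqref{glue} are bounded independently of $j$. The length of the chord $\{s=s_0\}\cap B_{R_j}$ is a concave function of $s_0$ on its support. At $s_0=0$ its value is $\ell_j$, and its derivative is at most $4R_j/\ell_j\leq C$ in absolute value. Therefore $E_{B_{R_j}}(v)\leq\int_\R|e'(s_0)|^2(\ell_j+C|s_0|)\,\dd s_0$, and
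\begin{equation}\label{upper}
E(R_j)\leq\sigma\ell_j+C .
\end{equation}

\emph{Step 4: calibration.} We use the classical distance function of the gradient theory of phase transitions,
\[
\Phi(w):=\inf\{J_{[0,T]}(\gamma):T>0,\ \gamma(0)=a^-,\ \gamma(T)=w\}.
\]
We have $\Phi(a^-)=0$ and $\Phi(a^+)=\sigma$. The difference between the values of $\Phi$ at the endpoints of a curve is at most the action of the curve. Hence $\Phi$ is locally Lipschitz, and $|\Phi(w)-\Phi(a^\pm)|\leq C|w-a^\pm|^2$ for bounded $w$. For the same reason, the bounded Lipschitz function $\phi:=\Phi\circ u$ satisfies
\begin{equation}\label{calib}
|\partial_\nu\phi|\leq\frac12|\partial_\nu u|^2+W(u)\quad\text{a.e., for every unit vector $\nu$.}
\end{equation}
Let $\mathbf n$ be the outer normal to $B_{R_j}$. By the divergence theorem and \eqref{ubar},
\[
\int_{B_{R_j}}\partial_{\nu_j}\phi=\int_{\partial B_{R_j}}\phi\,\nu_j\cdot\mathbf n\geq\sigma\int_{\Gamma^+}\nu_j\cdot\mathbf n-C=\sigma\ell_j-C .
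\]
Subtracting this from \eqref{upper}, we find
\[
\int_{B_{R_j}}\Big[\frac12|\nabla u|^2+W(u)-\partial_{\nu_j}\phi\Big]\leq C,
\]
and the integrand is nonnegative by \eqref{calib}. Up to a subsequence $\nu_j\to\nu$. We rotate the plane so that $\nu$ is the positive $x$ direction. Fatou's lemma gives
\begin{equation}\label{defect}
\int_{\R^2}\frac12|u_t|^2+\int_{\R^2}\Big[\frac12|u_x|^2+W(u)-\phi_x\Big]<\infty,
\end{equation}
with two nonnegative integrands.

As $\phi$ is bounded, $J_\R(U(t))<\infty$ for a.e.\ $t$. For these $t$, the map $U(t)$ has limits $l^\pm\in\{a^-,a^+\}$ as $x\to\pm\infty$. They do not depend on $t$, because $U(t)-U(t')\in L^2$. The second integral in \eqref{defect} is thus equal to
\[
\int_\R\big[J_\R(U(t))-\Phi(l^+)+\Phi(l^-)\big]\dd t .
\]
If $(l^-,l^+)\neq(a^-,a^+)$, then $\Phi(l^+)\leq\Phi(l^-)$, and $u$ has finite total energy. This contradicts \eqref{lower}. Hence $l^\pm=a^\pm$, and \eqref{defect} says that $u$ is a layer. Theorem \ref{th1} applies.

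Finally, assume one of (a)--(d). The proof of \eqref{conv} is valid for every minimal layer, so $U(t)\to e^\pm\in F_0$. If $e^-$ and $e^+$ lie in the same component of $F_0$, then $\cJ_\R(U)\leq\delta(e^-,e^+)=0$ by Lemmas \ref{lemcomp} and \ref{lemreg} (iii). In that case $U$ is constant. \qed

\section{Proof of Theorem \ref{th4}}

It suffices to treat $m=3$. For $m>3$ we add $\sum_{i>3}v_i^2$ to the potential. The additional components of any bounded solution then vanish, by the maximum principle.

We start from a potential with a two parameter family of minimal heteroclinics, a rotationally invariant version of the model of \cite{bnrt}. We then perturb it so that the only cheap way towards $F^+$ is a spiral, as in the classical example of a nonconvergent gradient flow \cite{pm}.

\subsection{The potential}
We write $v=(s,y)\in\R\times\R^2$, and set $a^\pm:=(\pm1,0)$ and
\[
\Psi(s,y):=s-\frac{s^3}3-s|y|^2,\qquad \nabla\Psi=(1-s^2-|y|^2,\,-2sy).
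\]
Note that $D^2\Psi(a^\pm)=\mp2\,\mathrm{Id}$. For $z$ in the open unit disc $\mathbb D\subset\R^2$, the solution of $v'=\nabla\Psi(v)$ with $v(0)=(0,z)$ is
\[
e_z(x)=\frac{\big((1-|z|^2)\tanh x,\ (1-\tanh^2x)\,z\big)}{1-|z|^2\tanh^2x}.
\]
Indeed, both $s+|y|$ and $s-|y|$ solve $p'=1-p^2$. The map $z\mapsto e_z$ is smooth from $\mathbb D$ into $\Ht$, and $|e_z'|$ is even. The map $(x,z)\mapsto e_z(x)$ is a diffeomorphism from $\R\times\mathbb D$ onto $\mathcal C:=\{|s|+|y|<1\}$.

Let $\mathcal K$ be the closure of $\{e_z(x):x\in\R,\ |z|\leq\frac12\}$. Let $V_*\geq0$ be a smooth function on $\R^3$ whose zero set is exactly $\mathcal K\cup\{|v|\geq2\}$. Then
\[
W_*:=\frac12|\nabla\Psi|^2+V_*
\]
satisfies \eqref{w}, and $\nabla W_*(v)\cdot v\geq6|v|^2$ for $|v|\geq2$.

For $\frac14<|z|<1$ we use the coordinates
\[
g:=\Big(|z|-\frac14\Big)^{-1},\qquad \vartheta:=\arg z,\qquad\text{and we set}\quad\psi:=g-\vartheta .
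\]
We have $|\nabla\vartheta|\leq4$ and $|\nabla\psi|\leq Cg^2$. Given an integer $n\geq2$, let $z_n$ be the point with $g=2\pi n$ and $\vartheta=0$. Fix $\kappa\in C_0^\infty(\mathbb D;[0,1])$ equal to $1$ for $|z|\leq\frac34$, and define $q_n\in C_0^\infty(\mathbb D)$ by
\[
q_n(z):=\kappa(z)\,\ex^{-2g}\Big(\sin^2\frac\psi2+g^{-8}|z-z_n|^2\Big)\ \text{ if }|z|>\tfrac14,\qquad q_n(z):=0\ \text{ if }|z|\leq\tfrac14 .
\]
Fix $\chi\in C_0^\infty(\R)$ with $\chi\geq0$ and $\int\chi=1$. Define $V_n\in C_0^\infty(\mathcal C)$ by $V_n(e_z(x)):=\chi(x)q_n(z)$. Our potential is
\[
W:=W_*+V_n,\quad\text{with $n$ large.}
\]
It satisfies \eqref{w} and \eqref{g2}. Its $C^2$ norm on each ball is bounded uniformly in $n$, and \emph{all the constants below are independent of $n$}.

Since $\Psi(a^+)-\Psi(a^-)=\frac43$, we have $\sigma=\frac43$ and
\begin{equation}\label{bogo}
\cW(v)=\frac12\|v'-\nabla\Psi(v)\|^2+\int_\R(V_*+V_n)(v).
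\end{equation}
In particular $\cW(e_z)\geq q_n(z)$, with equality for $|z|\leq\frac12$. It follows that
\[
F_0=\{e_{z_n}\}\cup\{e_z:|z|\leq\tfrac14\}.
\]
So \eqref{parti} holds, $F^-$ being the set of translates of the point, and $F^+$ that of the disc. By \eqref{path}, $\delta$ vanishes on $F^-\times F^-$ and on $F^+\times F^+$. Hence $\delta_+(v):=\delta(v,e)$ does not depend on $e\in F^+$, and it is invariant under translations of $v$.

Formula \eqref{bogo} without $V_n$ gives the effective potential $\cW_*\leq\cW$ of $W_*$. Its zeros are the translates of the $e_z$ with $|z|\leq\frac12$.

\subsection{Two estimates}
Define $\Xi\in C_0^\infty(\mathcal C;\R^2)$ by $\Xi(e_z(x)):=\chi(x)\kappa(z)z$, and set
\[
\zeta(v):=\int_\R\Xi(v(x))\,\dd x .
\]
The map $\zeta:\Ht\to\R^2$ is $C^1$ and invariant under translations, and $\zeta(e_z)=z$ for $|z|\leq\frac34$. As $W_*\geq c$ on $\supp\Xi$, the set $\{x:v(x)\in\supp\Xi\}$ has bounded measure when $\cW_*(v)\leq1$. Therefore
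\begin{equation}\label{zeta}
|D\zeta(v)h|\leq C\|h\|\quad\text{if }\cW_*(v)\leq1 .
\end{equation}

\begin{lemma}\label{lemlabel}
There is $\epsilon_0>0$, independent of $n$, such that if $\cW(v)\leq\epsilon_0$, then $z:=\zeta(v)$ satisfies
\[
|z|<\tfrac34,\qquad q_n(z)\leq C\,\cW(v),\qquad \delta_+(v)\leq C\,\cW(v)+\delta_+(e_z).
\]
\end{lemma}

\begin{proof}
We apply \eqref{compact} to $W_*$. If $\epsilon_0$ is small, then after a translation $v$ is as close as we wish in $\Ht$ to some $e_{z'}$ with $|z'|\leq\frac12$. Hence $v(0)=\tilde e(0)$, where $\tilde e=e_{z''}^T$ and $|z''-z'|+|T|$ is small. The difference $h:=v-\tilde e$ is small in $H^1$, and it satisfies
\[
h(0)=0,\qquad h'=M(x)h+\varphi,
\]
where $\varphi:=v'-\nabla\Psi(v)$ and $M:=\int_0^1D^2\Psi(\tilde e+\lambda h)\,\dd\lambda$. The symmetric matrix $M(x)$ is bounded, and $\pm M(x)\leq-\mathrm{Id}$ for $\pm x\geq L$, with $L$ fixed. Gronwall's lemma gives
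\[
|h(x)|\leq C\Big|\int_0^x\ex^{-|x-x'|}|\varphi(x')|\,\dd x'\Big| .
\]
By Young's inequality, the equation of $h$, and \eqref{bogo}, we get $\|h\|_1^2\leq C\|\varphi\|^2\leq C\,\cW(v)$. Next, \eqref{zeta} on the segment from $\tilde e$ to $v$ yields $|z-z''|\leq C\|h\|$. Thus $|z|<\frac34$ and $\|v-e_z^T\|_1^2\leq C\,\cW(v)$. The two remaining inequalities follow from \eqref{quad} and \eqref{segment}.
\end{proof}

\begin{lemma}\label{lemspiral}
If $|z|>\frac14$ and $g=g(z)\geq10$, then
\[
\delta_+(e_z)\leq Cg^{-2}\sqrt{q_n(z)}+C\ex^{-g}g^{-4}.
\]
\end{lemma}

\begin{proof}
We move $z$ inside the disc $\{|z|\leq\frac12\}$, where $\cW(e_z)=q_n(z)$, and we apply \eqref{path}. First we move radially until $\psi$ reaches the nearest multiple of $2\pi$. On this segment $g$ varies by at most $\pi$, and $|\sin\frac\psi2|$ decreases. So its length is at most $Cg^{-2}$, and $q_n\leq C(q_n(z)+\ex^{-2g}g^{-8})$ on it.

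Then we follow the spiral $\{\sin\frac\psi2=0\}$ inwards. The $j$-th turn has bounded length, and on it $q_n\leq C\ex^{-2g-4\pi j}g^{-8}$. We sum over $j$. The proof is complete, since the endpoints of the turns approach the disc $\{|z|\leq\frac14\}$ and $\delta$ is continuous.
\end{proof}

In particular,
\begin{equation}\label{epsn}
\delta_+(e_{z_n})\leq\epsilon_n:=C\ex^{-2\pi n}n^{-4}.
\end{equation}

\subsection{Minimal solutions follow the spiral}
Let $u$ be a bounded minimal solution which is not one dimensional. By Theorem \ref{th3} we may assume that it is a layer, translated as in Theorem \ref{th1}. Each of the connected sets $\omega^\pm$ lies in $F^-$ or in $F^+$. They cannot lie in the same one, for then $\cJ_\R(U)=0$ by Lemma \ref{lemcomp}. Changing $t$ into $-t$ if necessary, we have
\[
\omega^-=\{e_{z_n}\},\qquad\omega^+\subset F^+ .
\]
Lemma \ref{lemcomp} and \eqref{epsn} give $\cJ_\R(U)\leq\epsilon_n$. Since $\Delta|u|^2\geq12|u|^2$ where $|u|>2$, the maximum principle gives $|u|\leq2$. So the constant in \eqref{trace} is independent of $n$.

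Set $w(t):=\cW(U(t))$ and $z(t):=\zeta(U(t))$. By \eqref{trace} and \eqref{Rprime} we have $w\leq C\epsilon_n$. For large $n$, we may therefore apply \eqref{zeta} and Lemma \ref{lemlabel} at all times. We obtain $|z|<\frac34$ and
\begin{equation}\label{ode}
\cR\leq\epsilon_n,\qquad\cR'=-2w,\qquad|z'|\leq C\sqrt w,\qquad q_n(z)\leq Cw .
\end{equation}
Lemmas \ref{lemcomp}, \ref{lemlabel} and \ref{lemspiral} also show that
\begin{equation}\label{key}
\cR\leq Cw+Cg^{-2}\sqrt w+C\ex^{-g}g^{-4}\quad\text{whenever $|z|>\tfrac14$ and $g\geq10$.}
\end{equation}

We have $z(t)\to z_n$ as $t\to-\infty$. As long as $|z(t)|>\frac14$, we choose the continuous determination of $\vartheta(t)$ with $\vartheta(-\infty)=2\pi n$, so that $\psi(-\infty)=0$. We introduce the barrier
\[
B:=\beta(\vartheta)\cos^2\frac\psi2,\qquad\beta(\vartheta):=\ex^{-\vartheta}(\vartheta+n)^{-3}.
\]
For large $n$ we have $\beta(2\pi n)>2\epsilon_n$. Hence the inequalities
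\begin{equation}\label{channel}
|z|>\tfrac14,\qquad|\psi|<\pi,\qquad\cR<B
\end{equation}
hold on a maximal nonempty interval $(-\infty,t_*)$. We claim that $t_*=\infty$.

Suppose not. Since $\vartheta'$ is bounded, $\vartheta$ and $g=\vartheta+\psi$ stay bounded as $t\to t_*$. So $|z(t_*)|>\frac14$. Since $B$ vanishes for $|\psi|=\pi$, maximality implies that $\cR=B$ at $t_*$. All the following quantities are evaluated at $t_*$.

From $|\vartheta-g|\leq\pi$ we see that $\beta(\vartheta)$ is comparable to $\ex^{-g}(g+n)^{-3}$, and that $|\beta'(\vartheta)|\leq2\beta(\vartheta)$. By \eqref{ode} we have $\ex^{-g}|\sin\frac\psi2|\leq C\sqrt w$. Since $g^2(g+n)^{-3}\leq n^{-1}$, we obtain
\begin{equation}\label{Bprime}
|B'|\leq C\Big(B+\beta(\vartheta)\,g^2\Big|\sin\frac\psi2\Big|\Big)|z'|\leq C\big(B+n^{-1}\sqrt w\big)\sqrt w .
\end{equation}
Next, we check that
\begin{equation}\label{Bsmall}
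w>0\quad\text{and}\quad B\leq Cn^{-1}\sqrt w .
\end{equation}
If $\sin^2\frac\psi2\geq\frac12$, then $\sqrt w\geq c\,\ex^{-g}$, and \eqref{Bsmall} follows from $B\leq C\ex^{-g}n^{-3}$.

If $\sin^2\frac\psi2<\frac12$, then
\[
\beta(\vartheta)<2B=2\cR\leq2\epsilon_n<\beta(2\pi n).
\]
As $\beta$ is decreasing, $\vartheta>2\pi n$, and so $g\geq n$. Consequently $\cR=B\geq c\,\ex^{-g}g^{-3}$. For large $n$, the last term of \eqref{key} is then at most $\cR/2$. It follows that $0<B\leq Cw+Cn^{-2}\sqrt w$. This gives \eqref{Bsmall}, because $\sqrt w\leq C\sqrt{\epsilon_n}\leq C/n$.

By \eqref{Bprime} and \eqref{Bsmall}, we have $|B'|\leq Cw/n<2w$ when $n$ is large. Hence $(\cR-B)'(t_*)<0$. This is impossible, since $\cR-B$ is negative before $t_*$ and vanishes at $t_*$. The claim is proved.

Thus \eqref{channel} holds for all $t\in\R$. As $t\to\infty$, the distance from $z(t)$ to the disc $\{|z|\leq\frac14\}$ tends to $0$, because $\omega^+\subset F^+$. Therefore $g(t)\to\infty$, and $\vartheta(t)>g(t)-\pi$ tends to infinity as well. The limit points of $z(t)$ form the whole circle $\{|z|=\frac14\}$. Since $\zeta(e_z)=z$ on the disc, we conclude that $\omega^+=\{e_z:|z|=\frac14\}$. \qed

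\end{document}
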